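\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SN}{SN}
\newcommand{\HH}{\mathsf H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homologically trivial actions of $\Aut(F_n)$]
{Homologically trivial actions of automorphism groups of free groups on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20F65, 20F28, 57S17, 57S25}
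\keywords{automorphism groups of free groups, Zimmer programme, Smith theory,
homology manifolds, shifted cyclic subgroups}

\begin{abstract}
Let $n\ge3$, and let $X$ be a connected manifold, or a connected homology
manifold over $\Z_2$. Suppose that $\dim X<n-1$, or that $\dim X<n$ and $X$ is
not compact. We prove that an action of $\SAut(F_n)$ or $\SL(n,\Z)$ on $X$ by
homeomorphisms is trivial as soon as it is trivial on $H_*(X;\Z_2)$. Both bounds
on the dimension are sharp. Bridson and Vogtmann proved this for homology spheres
and acyclic manifolds. It follows that there are no non-trivial actions on
products of spheres of dimension less than $n-1$. We also prove that if
$\SAut(F_n)$ acts non-trivially on a connected $d$-manifold whose mod $2$ Betti
numbers are at most $b$, then $n\le d+2+2\log_2b$.
\end{abstract}

\maketitle

\section{Introduction}

Zimmer's programme predicts that lattices of higher rank have essentially no
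actions on compact manifolds of small dimension. For $\SL(n,\Z)$ with $n\ge3$, the
conjecture is that every action on a compact connected manifold of dimension less
than $n-1$ factors through a finite group \cite{FS}. Brown, Fisher and Hurtado
\cite{BFH} proved this for $C^2$ actions. For actions by homeomorphisms it is known
in dimension one \cite{Witte} and open in general; see \cite{YeSurvey}. The same
question arises for $\SAut(F_n)$, the preimage of $\SL(n,\Z)$ in the automorphism
group of the free group $F_n$.

The basic result in the topological setting is due to Bridson and Vogtmann
\cite{BV}. They showed that $\SAut(F_n)$ has no non-trivial action on a generalized
sphere over $\Z_2$ of dimension less than $n-1$, or on a $\Z_2$-acyclic homology
manifold of dimension less than $n$. Similar conclusions are known for some other
families: tori \cite{Weinberger}, flat manifolds \cite{YeFlat}, and orientable
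manifolds whose Euler characteristic is not divisible by $6$ \cite{YeEuler}. Two
further papers of Ye are closest to this one. In \cite{YeProducts} he treats
actions of $\SL(n,\Z)$ on manifolds whose mod $2$ Betti numbers add up to at most
$4$. He reaches all dimensions less than $n-1$ for smooth or PL actions on
orientable manifolds, and dimensions less than $n-3$ or $n-4$, according to the
parity of $n$, for topological actions. In \cite{YeFour} he rules out
homologically trivial actions of $\SAut(F_n)$, $n\ge4$, on simply connected closed
$4$-manifolds other than $\bS^4$.

We shall show that no hypothesis on the homology of the manifold is needed. All
that matters is how the group acts on it. (Our conventions for homology manifolds
are in section \ref{ss:hm}.)

\begin{theorem}\label{t:main}
Let $n\ge3$ and let $X$ be a connected $d$-dimensional homology manifold over
$\Z_2$. Suppose that $d<n-1$, or that $d<n$ and $X$ is not compact. If an action of
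$\SAut(F_n)$ on $X$ by homeomorphisms induces the trivial action on $H_*(X;\Z_2)$,
then it is trivial.
\end{theorem}

The homology of $X$ is not assumed to be finitely generated. The linear actions on
$\bS^{n-1}$ and $\R^n$ show that neither bound on $d$ can be improved. The
hypothesis on the action cannot be omitted, because every finite quotient of
$\SAut(F_n)$ acts freely on some closed surface. It holds automatically for
generalized spheres and acyclic manifolds, so Theorems 1.1 and 1.2 of \cite{BV} are
special cases. It is automatic for many other manifolds too.

\begin{corollary}\label{c:gens}
Let $n$ and $X$ be as in Theorem \ref{t:main}. If the algebra $H^*(X;\Z_2)$ has a
generating set with fewer than $n$ elements in each degree, then every action of
$\SAut(F_n)$ on $X$ by homeomorphisms is trivial. This applies if every mod $2$
Betti number of $X$ is less than $n$, and it applies to every product of spheres
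and projective spaces of dimension less than $n-1$.
\end{corollary}

These statements pass to all quotients of $\SAut(F_n)$. For instance:

\begin{corollary}\label{c:sl}
If $n\ge3$ and $M$ is a connected manifold of dimension less than $n-1$, then
neither $\SAut(F_n)$ nor $\SL(n,\Z)$ can act non-trivially on $M$ by homeomorphisms
that are homotopic to the identity.
\end{corollary}

Our method also gives information when the action on homology is not trivial.
Bridson and Vogtmann deduced from the work of Mann and Su \cite{MannSu} that, on a
compact homology manifold, the existence of a non-trivial action bounds $n$ in
terms of the dimension and the Betti numbers \cite[Theorem 1.7]{BV}. At the prime
$2$ we obtain a bound that is logarithmic in the Betti numbers.

\begin{theorem}\label{t:betti}
Let $n\ge3$ and let $X$ be a connected $d$-dimensional homology manifold over
$\Z_2$ whose mod $2$ Betti numbers are all at most $b$. If $\SAut(F_n)$ acts
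non-trivially on $X$ by homeomorphisms, then
\[
n\le d+2+2\log_2b .
\]
\end{theorem}

The proofs in \cite{BV} proceed by induction on the fixed point sets of
involutions. On a general manifold it is not clear that any involution has a fixed
point, and the main task is to produce one. We do so by exploiting an element of
odd order that normalizes an elementary abelian $2$-group. The symmetry forces most
differentials in the Borel spectral sequence to vanish in the direction of an
eigenvector. To work in a single direction we use the shifted cyclic subgroups of
Dade \cite{Dade} and Carlson \cite{Carlson}; for earlier uses of these in
transformation groups see \cite{AP}. Invariance under an element of order $3$ was
used by Oliver \cite{Oliver} to obstruct free actions of $A_4$ on products of
spheres. The facts that we need about torsion in $\SAut(F_n)$ come from \cite{BV}.

We do not prove the finiteness conjecture itself. It contains a statement about
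torsion-free subgroups of finite index on which our methods have no bearing; see
Remark \ref{r:zimmer}. Nor do we treat homology manifolds over $\Z_p$ for odd $p$.

\section{Smooth actions in prime rank}\label{s:smooth}

Here we outline the argument in the simplest case. Nothing in this section is used
later.

Let $n$ be an odd prime and let $M$ be a closed connected smooth manifold of
dimension $d<n-1$. The group $\SAut(F_n)$ contains a subgroup
$\SN\cong(\Z_2)^{n-1}$ that is normalized by a cyclic permutation $\sigma$ of the
basis. Suppose that $\SN\rtimes\langle\sigma\rangle$ acts smoothly and faithfully on
$M$, and trivially on its homology. Let $k$ be an algebraic closure of $\Z_2$ and
let $\xi\in\SN\otimes k$ be an eigenvector of $\sigma$. Its eigenvalue $\zeta$ is a
primitive $n$-th root of unity. Let $E\le\SN$ be the smallest subgroup with
$\xi\in E\otimes k$, and let $Y$ be the fixed point set of $E$.

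Restricting equivariant cohomology to the line through $\xi$, one obtains a spectral
sequence that begins with $H^*(M;k)[t]$ and converges in large degrees to
$H^*(Y;k)[t]$. The element $\sigma$ multiplies $t$ by $\zeta^{-1}$ and fixes
$H^*(M;k)$, so a differential can be non-zero only if its length is divisible by
$n$. There is no room for such a differential. Hence, for $0\le i<n$, the space
$H^i(M;k)$ is the sum over $j$ of the $\zeta^{i-j}$-eigenspaces of $\sigma$ in
$H^j(Y;k)$.

Taking $i=0$, we see that $Y$ is not empty. Taking $i=n-1$, we see that $\zeta^{n-1}$
is not an eigenvalue of $\sigma$ on $H^0(Y;k)$. So $\sigma$ has no free orbit on the
set of components of $Y$, and since $n$ is prime it preserves a component. The
normal representation of $E$ along this component is non-zero and
$\sigma$-invariant. But $\sigma$ permutes the non-trivial characters of $E$ freely,
so $d\ge n$, a contradiction.

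Three difficulties arise in general. For topological actions the normal
representation has to be replaced by Borel's dimension formula. If $n$ is odd but
composite, a component of $Y$ may have a proper non-trivial stabilizer; we then
repeat the argument inside that component. If $n$ is even, we must use a cycle of
length $n-1$, and this is short enough to permit actions such as those on
$\bS^{n-2}$ and $\R P^{n-2}$. We shall describe the borderline actions and exclude
them using the alternating group.

\section{Finite subgroups in quotients of $\SAut(F_n)$}\label{s:quots}

\subsection{Notation}
Let $n\ge3$ and fix a basis $a_1,\dots,a_n$ of $F_n$. As in \cite{BV}, $e_i$ is the
automorphism that inverts $a_i$, and $W_n$ is the group generated by the $e_i$ and
the permutations of the basis. We put $SW_n=W_n\cap\SAut(F_n)$ and
$\Delta=e_1\cdots e_n$, and write $\SN\cong(\Z_2)^{n-1}$ for the group generated by
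the products $e_ie_j$. Thus $\Delta\in\SN$ exactly when $n$ is even. Set
\[
P_n=\SN\rtimes A_n\le SW_n .
\]
The group $\SAut(F_n)$ is perfect, and it is the normal closure of any Nielsen
automorphism \cite{Gersten}.

By a \emph{character} of an elementary abelian $2$-group $E$ we mean an element of
$E^*=\Hom(E,\Z_2)$. The characters of $\SN$ correspond to the subsets of
$\{1,\dots,n\}$ modulo complementation, so $A_n$ fixes no non-zero character. If
$n\ge5$ then $A_n$ acts trivially on any set with fewer than $n$ elements, and
therefore
\begin{equation}\label{e:orbit}
\text{every $A_n$-orbit of non-zero characters of $\SN$ has at least $n$ elements.}
\end{equation}

\subsection{The $2$-torsion in a quotient}

\begin{prop}[{\cite[Proposition 3.1]{BV}}]\label{p:BV}
Let $n\ge3$ and let $\phi$ be a non-trivial homomorphism from $\SAut(F_n)$ to some
group. Then either $\ker\phi\cap SW_n\subset\langle\Delta\rangle$, or the image of
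$\phi$ is isomorphic to $\SL(n,\Z_2)$.
\end{prop}

\begin{lemma}\label{l:P}
If $n\ge3$, every non-trivial quotient of $\SAut(F_n)$ receives a homomorphism from
$P_n$ whose kernel is contained in $\langle\Delta\rangle$.
\end{lemma}

\begin{proof}
In the first case of Proposition \ref{p:BV}, restrict $\phi$ to $P_n$. For the second
case, note that $A_n$ acts faithfully on the $(n-1)$-dimensional vector space $\SN$.
Hence $P_n$ embeds in the affine group $\SN\rtimes\GL(\SN)$, which is a subgroup of
$\SL(n,\Z_2)$.
\end{proof}

\subsection{The $3$-torsion in a quotient}\label{ss:three}
Let $m=\lfloor n/2\rfloor$. For $1\le i\le m$, let $R_i$ be the automorphism
\[
a_{2i-1}\mapsto a_{2i}^{-1},\qquad a_{2i}\mapsto a_{2i}^{-1}a_{2i-1}
\]
that fixes the other basis elements. The $R_i$ generate a subgroup $T\cong(\Z_3)^m$
of $\SAut(F_n)$. The transposition $(2i-1\ \,2i)$ conjugates $R_i$ to $R_i^{-1}$ and
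commutes with the other $R_j$.

\begin{lemma}\label{l:R}
If $n\ge4$, then $\SAut(F_n)$ is the normal closure of any one of the $R_i$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.4]{BV}, a homomorphism from $\SAut(F_4)$ that is not injective
on $\langle R_1,R_2\rangle$ is trivial. So the normal closure of $R_i$ contains a
standard copy of $\SAut(F_4)$, and hence a Nielsen automorphism.
\end{proof}

\section{Actions on homology manifolds}\label{s:main}

\subsection{Homology manifolds}\label{ss:hm}
A \emph{homology manifold} will be a homology manifold over $\Z_2$, in the sense of
\cite[Chapter V]{Bredon}, that is locally connected, first countable and
paracompact. Such a space is a cohomology manifold in the sense of \cite{Borel}.
(Paracompactness is only a convenience; see Remark \ref{r:para}.) We write
$H_*(X;\Z_2)$ for Borel--Moore homology with compact supports, which is ordinary
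homology when $X$ is a manifold.

Throughout, $k$ is an algebraic closure of $\Z_2$. We write $H^*(X)$ and $H^*_c(X)$
for sheaf cohomology with coefficients in $k$, with closed and compact supports
respectively. The orientation sheaf over $\Z_2$ is constant. So if all components of
$X$ have dimension $d$, Poincar\'e duality \cite[V.9.2]{Bredon} gives isomorphisms
\begin{equation}\label{e:PD}
H^j(X)\cong\Hom_k\bigl(H_c^{d-j}(X),k\bigr)\cong\Hom\bigl(H_j(X;\Z_2),k\bigr)
\end{equation}
that commute with all homeomorphisms of $X$. In particular, for connected $X$ the
dimension hypothesis of Theorem \ref{t:main} says precisely that
\begin{equation}\label{e:hyp}
d\le n-1\quad\text{and}\quad H^{n-1}(X)=0 .
\end{equation}
We call $X$ a \emph{cohomology $e$-sphere} if $H^*(X)\cong H^*(\bS^e)$. The dimension
of $X$ is allowed to exceed $e$.

\subsection{Smith theory}
We write $X^E$ for the fixed point set of a group $E$. The following results are
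classical; see \cite[Chapters III--V and Theorem XIII.4.3]{Borel},
\cite[II.19, V.16, V.20]{Bredon} and \cite[Chapter IV]{Hsiang}.

\begin{theorem}[Smith, Borel]\label{t:smith}
Let an elementary abelian $2$-group $E$ act on a homology manifold $X$, all of whose
components have dimension $d$.
\begin{enumerate}
\item The components of $X^E$ are open in $X^E$ and are homology manifolds. Any of them
that has dimension $d$ is a component of $X$.
\item If $X$ is acyclic, so is $X^E$. If $X$ is a cohomology sphere, then $X^E$ is empty
or a cohomology sphere, and $E$ cannot act freely unless $|E|\le2$.
\item Let $F$ be a component of $X^E$. For $0\ne\psi\in E^*$, let $\nu_F(\psi)$ be the
codimension of $F$ in the component of $X^{\ker\psi}$ that contains it. Then
$d-\dim F=\sum_\psi\nu_F(\psi)$.
\end{enumerate}
\end{theorem}

We call the $\psi$ with $\nu_F(\psi)>0$ the \emph{normal characters} at $F$. There are
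at most $d-\dim F$ of them. A homeomorphism $h$ that normalizes the action of $E$
carries $\nu_F$ to $\nu_{hF}$.

\begin{lemma}\label{l:span}
If $X$ is connected and $g\in E$ lies in the kernel of every normal character at $F$,
then $g$ acts trivially on $X$. In particular, if $E$ acts faithfully then the normal
characters span $E^*$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t:smith}(3) to the action of $E/\langle g\rangle$ on the component of
$X^{\langle g\rangle}$ that contains $F$. This shows that the component has dimension
$\dim F+\sum_{\psi(g)=0}\nu_F(\psi)=d$, so it is $X$.
\end{proof}

Suppose that $X$ is connected, that $H^i(X)=0$ for $0<i<e$, and that $H^e(X)\cong k$,
where $e\ge1$. In the spectral sequence of the Borel fibration, the generator of
$H^e(X;\Z_2)$ transgresses to a class
\[
\theta(X)\in H^{e+1}(BE;\Z_2)=\mathrm{Sym}^{e+1}(E^*).
\]
For a cohomology $0$-sphere we let $\theta(X)$ be the character by which $E$ permutes
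the two components. The class $\theta(X)$ is compatible with restriction to subgroups,
and it is invariant under any group that normalizes the action of $E$. If $X$ is a
cohomology sphere, the localization theorem shows that $\theta(X)=0$ if and only if
$X^E\ne\emptyset$ \cite[Chapter IV]{Hsiang}.

\begin{lemma}\label{l:euler}
Let $X$ be a cohomology sphere with $X^E=\emptyset$. A non-zero character $\psi$ divides
$\theta(X)\ne0$ if and only if $\ker\psi$ has a fixed point, and there is at least one
such $\psi$.
\end{lemma}

\begin{proof}
A polynomial is divisible by $\psi$ exactly when its restriction to $\ker\psi$ is zero.
This gives the first assertion. If $H$ is a maximal isotropy subgroup, then $E/H$ acts
freely on the cohomology sphere $X^H$, so $H$ has index $2$.
\end{proof}

\subsection{Localization along an eigenvector}\label{ss:loc}
In this subsection and the next we fix the following data.
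\begin{itemize}
\item A cyclic group $C=\langle\sigma\rangle$ of odd order $q>1$, and a primitive $q$-th
root of unity $\zeta\in k$.
\item A finite elementary abelian $2$-group $D$ with an action of $C$, such that every
$q$-th root of unity other than $1$ is an eigenvalue of $\sigma$ on $D\otimes k$.
\item A finite abelian group $Q$ of odd order, and a homomorphism $\chi\colon Q\to k^\times$.
\end{itemize}
The group $Q$ is needed only for Theorem \ref{t:betti}, and may be taken to be trivial
on a first reading. We write $V_\chi$ for the $\chi$-eigenspace of a $kQ$-module $V$.

For a divisor $r$ of $q$, put $\sigma_r=\sigma^{q/r}$, $\zeta_r=\zeta^{q/r}$,
$C_r=\langle\sigma_r\rangle$ and $\Gamma_r=(D\rtimes C_r)\times Q$. If $r>1$, let
$E_r\le D$ be the kernel of $p_r(\sigma_r)$, where $p_r$ is the minimal polynomial of
$\zeta_r$ over $\Z_2$. Then $E_r$ is a $C$-invariant subgroup of $[D,C]$. It is a vector
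space over the field $\Z_2(\zeta_r)$, with $\sigma_r$ acting as the scalar $\zeta_r$.
Hence $C_r$ permutes the non-zero characters of $E_r$ freely, and $E_r\le E_{r'}$ whenever
$r'>1$ divides $r$. The dimension of $E_r$ over $\Z_2(\zeta_r)$ is the multiplicity of
$\zeta_r$ as an eigenvalue of $\sigma_r$ on $D\otimes k$. There are $q/r$ solutions of
$\lambda^{q/r}=\zeta_r$, and each is an eigenvalue of $\sigma$. So
\begin{equation}\label{e:dimE}
\dim_{\Z_2(\zeta_r)}E_r\ge q/r .
\end{equation}

In the next lemma $\HH^*(-)$ stands for either $H^*(-)_\chi$ or $H^*_c(-)_{\chi^{-1}}$,
and $V[w]$ is the $\zeta_r^w$-eigenspace of $\sigma_r$ in $V$.

\begin{lemma}\label{l:loc}
Let $r>1$ divide $q$, let $\Gamma_r$ act on a finite-dimensional homology manifold $Z$,
and put $Y=Z^{E_r}$. Suppose that $C_r$ acts trivially on $\HH^*(Z)$, and that
$\HH^i(Z)=0$ unless $a\le i\le a+r-1$. Then there is a linear map
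$\delta\colon\HH^{a+r-1}(Z)\to\HH^a(Z)$ with the following property. Put
\[
K^a=\operatorname{coker}\delta,\qquad K^{a+r-1}=\ker\delta,\qquad
K^i=\HH^i(Z)\ \text{ for }a<i<a+r-1 .
\]
Then, for $a\le i\le a+r-1$,
\begin{enumerate}
\item $\HH^j(Y)[i-j]=0$ for all $j>i$;
\item there is an isomorphism $K^i\cong\bigoplus_{j\le i}\HH^j(Y)[i-j]$, whose component
with $j=i$ is induced by restriction.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E_r$. The space $E\otimes k$ is the sum of the $\zeta_r$-eigenspace of $\sigma_r$
and its Galois conjugates. So this eigenspace is not contained in $E'\otimes k$ for any
proper subgroup $E'<E$. Since $k$ is infinite, it contains a vector $\xi$ that lies in no
such $E'\otimes k$.

Let $J$ be the augmentation ideal of $kE$, so that $J/J^2\cong E\otimes k$. As $r$ is odd,
$\xi$ lifts to an element $u\in J$ with $\sigma_ru\sigma_r^{-1}=\zeta_ru$. Like every
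element of $J$, it satisfies $u^2=0$. If $E'<E$ is proper, the image of $u$ in $k[E/E']$
does not lie in the square of the augmentation ideal. It can therefore be taken as the
generator $x_1$ in a presentation $k[E/E']\cong k[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$.
Hence
\begin{equation}\label{e:free}
\ker u=\operatorname{im}u\quad\text{on }k[E/E'] .
\end{equation}

The quotient $Z/E$ is locally compact and paracompact, and it has finite cohomological
dimension \cite[Appendix A]{Quillen}. Let $\A$ be the direct image on $Z/E$ of the constant
sheaf $k$. It is a sheaf of $kE$-modules with the same cohomology as $Z$, and its stalk at
the orbit of $z$ is $k[E/E_z]$. Form the complex of sheaves
\[
\A[t]=(\A\to\A t\to\A t^2\to\cdots)
\]
in which $t$ has degree $1$ and the differential is multiplication by $ut$. We let
$\sigma_r$ act on $t$ by $\zeta_r^{-1}$; it then commutes with the differential. The group
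$Q$ acts as well. Let $\HH^*_u(Z)$ be the hypercohomology of $\A[t]$, with the supports and
the $Q$-eigenspace prescribed by $\HH$. Define $\HH^*_u(Y)$ in the same way, regarding $Y$
as a closed subset of $Z/E$. Since $u$ annihilates the constant sheaf $k_Y$,
\[
\HH^N_u(Y)=\bigoplus_j\HH^j(Y)\,t^{N-j}\qquad\text{for large }N.
\]
Let $\B$ be the kernel of $\A\to k_Y$. By \eqref{e:free}, the complex $\B[t]$ is exact in
positive degrees. Its hypercohomology is therefore the cohomology of a single sheaf on
$Z/E$, which vanishes in large degrees. So for large $N$, restriction is an isomorphism
\begin{equation}\label{e:restr}
\HH_u^N(Z)\xrightarrow{\ \cong\ }\bigoplus_j\HH^j(Y)\,t^{N-j}.
\end{equation}
It commutes with $\sigma_r$ and respects the filtrations by powers of $t$.

The filtration on $\A[t]$ gives a spectral sequence converging to $\HH_u^*(Z)$, whose first
page has $\HH^i(Z)t^p$ in position $(p,i)$. The differential $d_s$ goes from $(p,i)$ to
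$(p+s,i-s+1)$ and commutes with $t$ and $\sigma_r$. Now $\sigma_r$ acts on column $p$ as the
scalar $\zeta_r^{-p}$, so $d_s=0$ unless $r$ divides $s$. There are only $r$ rows. Thus the
only differential that can be non-zero is $d_r$, from row $a+r-1$ to row $a$, and it has the
form $\delta t^r$.

It follows that for large $N$ the graded pieces of $\HH_u^N(Z)$ are the spaces $K^it^{N-i}$.
The element $\sigma_r$ acts on them by the distinct scalars $\zeta_r^{i-N}$. So the
$\zeta_r^{i-N}$-eigenspace of $\HH_u^N(Z)$ has filtration at least $N-i$, and it projects
isomorphically to $K^it^{N-i}$. The map \eqref{e:restr} carries it isomorphically onto
$\bigoplus_j\HH^j(Y)[i-j]\,t^{N-j}$. Since the filtration is respected, the summands with
$j>i$ vanish, and the component with $j=i$ is the map induced on graded pieces, which is
restriction.
\end{proof}

\subsection{Descending to fixed point sets}\label{ss:descent}
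Let $\Gamma_r$ act on $Z$. By a \emph{block} of $Z^{E_r}$ we mean the union of a
$(D\times Q)$-orbit of its components. Since $D\times Q$ centralizes $E_r$, all the
components $F$ in a block have the same dimension and the same function $\nu_F$. This
function is invariant under the stabilizer of the block in $C_r$.

The next lemma says that the hypotheses of Lemma \ref{l:loc} are inherited by a block and
its stabilizer.

\begin{lemma}\label{l:step}
Let $r>1$ divide $q$, and let $\Gamma_r$ act on a homology manifold $Z$ all of whose
components have dimension $f\le r$. Suppose that $C_r$ acts trivially on $H^*(Z)_\chi$ and
that $H^i(Z)_\chi=0$ for $i\ge r$. Let $Z'$ be a block of $Y=Z^{E_r}$ with
$H^*(Z')_\chi\ne0$. Let $f'$ be its dimension and $C_{r'}$ its stabilizer in $C_r$. Then
$H^j(Z')_\chi=0$ for $j\ge r'$, and either
\begin{enumerate}
\item[(a)] $f'=f-r+r'$ and $C_{r'}$ acts trivially on $H^*(Z')_\chi$, or
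\item[(b)] $f=r$ and $f'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C_{r'}$ permutes the normal characters of $Z'$ freely and preserves their
multiplicities. So $r'$ divides $f-f'$, by Theorem \ref{t:smith}(3).

Suppose that $\sigma_{r'}$ has the eigenvalue $\zeta_{r'}^w$ on $H^j(Z')_\chi$, where
$0\le w<r'$. The $C_r$-module induced from $H^j(Z')_\chi$ is a summand of $H^j(Y)_\chi$.
Hence $H^j(Y)_\chi[v]\ne0$ for every $v\equiv w\pmod{r'}$. Apply Lemma \ref{l:loc}(1) with
closed supports and $a=0$. It shows that every $i\in[0,r-1]$ with $i\equiv j+w\pmod{r'}$
satisfies $i\ge j$. The least such $i$ is smaller than $r'$, so it equals $j+w$. Thus
\[
j+w<r',
\]
which proves the first assertion.

By \eqref{e:PD}, $\sigma_{r'}$ has the eigenvalue $\zeta_{r'}^{-w}$ on
$H_c^{f'-j}(Z')_{\chi^{-1}}$, and Lemma \ref{l:loc} applies to $Z$ with compact supports and
$a=f-r+1$. Arguing as before, we find that every $i\in[f-r+1,f]$ with
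$i\equiv f'-j-w\pmod{r'}$ satisfies $i\ge f'-j$. The integer $i=f-r+r'-j-w$ lies in this
interval and in this residue class. Therefore
\[
f-f'\ge r-r'+w .
\]
But $f-f'$ is a multiple of $r'$, and $f-f'\le r$. So either $f-f'=r-r'$, in which case $w$
is always $0$, or $f-f'=r$.
\end{proof}

The descent comes to an end when the stabilizer stops shrinking.

\begin{lemma}\label{l:end}
Let $\Gamma_q$ act on a connected homology manifold $X$, with $[D,C]$ acting faithfully, and
let $r>1$ divide $q$. Then every $C_r$-invariant block of $X^{E_r}$ has codimension at least
$q$ in $X$.
\end{lemma}

\begin{proof}
The normal characters form a union of free $C_r$-orbits, and they span $E_r^*$ by Lemma
\ref{l:span}. Each orbit lies in a line over $\Z_2(\zeta_r)$. By \eqref{e:dimE} there are at
least $q/r$ orbits, and so at least $q$ normal characters.
\end{proof}

\begin{prop}\label{p:twisted}
Let $\Gamma_q$ act on a connected $d$-dimensional homology manifold $X$, with $[D,C]$ acting
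faithfully. If $H^*(X)_\chi\ne0$ and $C$ acts trivially on $H^*(X)_\chi$, then $d\ge q-1$.
\end{prop}

\begin{proof}
Suppose that $d\le q-2$. Consider pairs $(Z,r)$ of the following kind. Either
$(Z,r)=(X,q)$, or $Z$ is a $C_r$-invariant block of $X^{E_s}$ for some $s$ with
$r\mid s\mid q$. In addition, $\dim Z\le r-2$, and $H^*(Z)_\chi$ is a non-zero space on which
$C_r$ acts trivially. The pair $(X,q)$ is one of these. Choose one with $r$ minimal, and note
that $r>1$.

Apply Lemma \ref{l:loc} with closed supports and $a=0$. As $H^{r-1}(Z)=0$ we have $\delta=0$,
and so $H^*(Z^{E_r})_\chi\ne0$. Hence $Z^{E_r}$ has a block $Z'$ with $H^*(Z')_\chi\ne0$. It is
also a block of $X^{E_r}$, because $E_s\le E_r$. Let $C_{r'}$ be its stabilizer in $C_r$. Case
(a) of Lemma \ref{l:step} holds, so $(Z',r')$ is another pair of our kind. By minimality
$r'=r$. Now Lemma \ref{l:end} gives $d\ge q$, a contradiction.
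\end{proof}

When $Q$ is trivial we can also describe the borderline cases.

\begin{prop}\label{p:border}
Let $D\rtimes C$ act on a connected homology manifold $X$ of dimension $d\le q$, with $[D,C]$
acting faithfully. Suppose that $C$ acts trivially on $H^*(X)$ and that $H^q(X)=0$. Then there
are a divisor $r$ of $q$ and a closed, connected, $D$-invariant homology manifold $F\subset X$
such that
\begin{equation}\label{e:period}
H^i(X)\cong H^{\,i\bmod r}(F)\qquad\text{for }0\le i<q,
\end{equation}
the isomorphism being restriction when $i<r$, and one of the following holds:
\begin{enumerate}
\item[(A)] $F$ is acyclic, $X^D$ has exactly $q/r$ components, and either $r=1$ or $d=q$;
\item[(B)] $r>1$, $F$ is a cohomology $(r-1)$-sphere, and $F^D=\emptyset$.
\end{enumerate}
\end{prop}

Here $i\bmod r$ is the least non-negative residue, and ``closed'' refers to $F$ as a subset of
$X$.

\begin{proof}
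Take $Q$ trivial. Consider pairs $(F,r)$ with the following properties.
\begin{itemize}
\item Either $(F,r)=(X,q)$, or for some $s$ with $r\mid s\mid q$ the set $X^{E_s}$ has exactly
$q/r$ components, $C$ permutes them transitively, and $F$ is one of them.
\item $F$ is invariant under $D\rtimes C_r$, and $C_r$ acts trivially on $H^*(F)$.
\item $\dim F\le r$ and $H^i(F)=0$ for $i\ge r$.
\item \eqref{e:period} holds, and is given by restriction when $i<r$.
\end{itemize}
The pair $(X,q)$ has these properties. Choose such a pair with $r$ minimal. The $q/r$ translates
of $F$ are $D$-invariant and cover $X^D$. So if $F$ is acyclic, Theorem \ref{t:smith}(2) shows
that $X^D$ has exactly $q/r$ components. In particular (A) holds if $r=1$.

Suppose that $r>1$. Put $Y=F^{E_r}$ and apply Lemma \ref{l:loc} to $F$, with closed supports and
$a=0$. If $Y$ is empty then every $K^i$ is zero. So $\delta\colon H^{r-1}(F)\to H^0(F)$ is an
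isomorphism, the intermediate cohomology groups vanish, and (B) holds.

Suppose that $Y$ is not empty. By Lemma \ref{l:loc}(2) with $i=0$, the non-zero space $H^0(Y)[0]$
is isomorphic to the cokernel of $\delta$, which is a quotient of $H^0(F)=k$. Hence $\delta=0$,
and $C_r$ permutes the components of $Y$ transitively. Their number is therefore odd. The orbits
of the normal $2$-subgroup $D$ on the set of components all have the same size, so $D$ preserves
each component.

Let $F'$ be a component of $Y$, with stabilizer $C_{r'}$ in $C_r$. We claim that $(F',r')$ again
has the four properties. The set $X^{E_r}$ is the disjoint union of the $q/r$ translates of $Y$,
which gives the first. The second and third follow from Lemma \ref{l:step}; in case (b) of that
lemma $F'$ is a point. The $C_r$-module $H^j(Y)$ is induced from the trivial $C_{r'}$-module
$H^j(F')$. So $H^j(Y)[w]$ restricts isomorphically to $H^j(F')$ if $r'\mid w$, and is zero
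otherwise. Lemma \ref{l:loc}(2) now gives $H^i(F)\cong H^{\,i\bmod r'}(F')$ for $0\le i<r$, by
restriction when $i<r'$. This gives the fourth property.

By minimality $r'=r$. Lemma \ref{l:end} then shows that $F'$ has codimension at least $q$ in $X$.
So $d=q$ and $F'$ is a point, and (A) holds with $F'$ in place of $F$.
\end{proof}

In case (B) we have $H^i(X)=0$ for $0<i<r-1$, and $H^{r-1}(X)$ restricts isomorphically to
$H^{r-1}(F)$. So the class $\theta(X)\in\mathrm{Sym}^r(D^*)$ is defined, and it equals
$\theta(F)$. By Lemma \ref{l:euler},
\begin{equation}\label{e:factors}
\text{in case (B), $\theta(X)$ is non-zero and has between $1$ and $r$ linear factors.}
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}
Suppose that $\SAut(F_n)$ acts non-trivially on $X$ but trivially on its homology. By Lemma
\ref{l:P}, the group $P_n$ acts on $X$, trivially on $H^*(X)$, with kernel contained in
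$\langle\Delta\rangle$. Let $q$ be whichever of $n$ and $n-1$ is odd, let
$\sigma=(1\,2\,\cdots\,q)\in A_n$, and let $D=\SN$. Every $q$-th root of unity other than $1$ is an
eigenvalue of $\sigma$ on $D\otimes k$. The subgroup $[D,C]$ lies in $\langle e_1,\dots,e_q\rangle$.
It does not contain $\Delta$, so it acts faithfully. By \eqref{e:hyp}, Proposition \ref{p:border}
applies.

\medskip
\emph{Suppose that $n$ is odd.} Then $d<q$ and $H^{q-1}(X)=0$. In case (A) we have $r=1$, so
$H^{q-1}(X)\cong H^0(F)\ne0$. In case (B) we have $H^{q-1}(X)\cong H^{r-1}(F)\ne0$. Both are
impossible.

\medskip
\emph{Suppose that $n$ is even and $n\ge6$.} In case (A), the group $A_n$ permutes the components of
$X^D$. There are fewer than $n$ of them, so it preserves each. The normal characters at a component
then form an $A_n$-invariant set with at most $d<n$ elements. This set is not empty, by Lemma
\ref{l:span}, and we have contradicted \eqref{e:orbit}. In case (B), the linear factors of
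$\theta(X)$ form an $A_n$-invariant set. By \eqref{e:factors} it is non-empty and has at most $r<n$
elements, which again contradicts \eqref{e:orbit}.

\medskip
\emph{Suppose that $n=4$}, so that $d\le q=3$. Let $V<A_4$ be the Klein four-group. If $\Delta$ acts
non-trivially we keep $D=\SN$. If $\Delta$ acts trivially we take instead
\[
D=(\SN\rtimes V)/\langle\Delta\rangle\cong(\SN/\langle\Delta\rangle)\times V\cong(\Z_2)^4,
\]
on which $\sigma$ has no non-trivial fixed element. In both cases $D$ acts faithfully and Proposition
\ref{p:border} applies. The non-zero characters of $\SN$ fall into two $A_4$-orbits. Four of them are
non-zero on $\Delta$, and $V$ permutes these transitively. The other three vanish on $\Delta$, and
$\sigma$ permutes them cyclically.

In case (A) there are at most three normal characters at a component of $X^D$, and they span $D^*$.
So $D=\SN$. The set $X^D$ has one or three components, so $V$ preserves each of them. Hence every
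normal character vanishes on $\Delta$, and they cannot span $D^*$.

In case (B) we have $r=3$ and $X$ is a cohomology $2$-sphere. Since $\theta(X)\ne0$, the set $X^D$ is
empty. The linear factors of $\theta(X)$ form a non-empty set of at most three characters. This set is
invariant under $\sigma$, and under $V$ if $D=\SN$. For either choice of $D$, it must therefore be a
$\sigma$-orbit $\{\psi_1,\psi_2,\psi_3\}$ with $\psi_1+\psi_2+\psi_3=0$. The common kernel $D_0$ of the
$\psi_i$ has index $4$ in $D$. It is $\langle\Delta\rangle$ if $D=\SN$, and has rank $2$ otherwise.

Let $Y=X^{D_0}$. By Lemma \ref{l:euler}, each $\ker\psi_i$ has a fixed point, and this lies in $Y$. So
$Y$ is a cohomology $e$-sphere for some $e\ge0$, and the non-zero form $\theta(Y)$, of degree $e+1$, is
divisible by $\psi_1\psi_2\psi_3$. Hence $Y$ is connected and $\dim Y\ge e\ge2$. By Lemma \ref{l:span},
the codimension of $Y$ is at least the rank of $D_0$. We conclude that $d=3$, $\dim Y=2$, $D=\SN$ and
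$D_0=\langle\Delta\rangle$.

Since $H^1(X)=0$, we have $H^2_c(X)=0$ by \eqref{e:PD}, and there is an exact sequence
\[
0\to H^2_c(Y)\to H^3_c(X\smallsetminus Y)\to H^3_c(X)\to0 .
\]
Thus $X\smallsetminus Y$ has two components, $U_1$ and $U_2$. Now $\Delta$ is the square of the element
$e_1e_3\,(1\,2)(3\,4)$ of $P_4$, which preserves $Y$. So $\Delta$ preserves $U_1$ and $U_2$. The map that
agrees with $\Delta$ on $U_1\cup Y$ and with the identity on $U_2\cup Y$ is then a non-trivial involution
of $X$ that fixes a non-empty open set. This contradicts Theorem \ref{t:smith}(1), and completes the
proof.\qed

\begin{remark}
For odd $n$ the proof also identifies the extremal manifolds. Suppose that $X$ is compact and connected
of dimension $n-1$, and that $\SAut(F_n)$ acts on it non-trivially, but trivially on homology. Apply
Proposition \ref{p:border} with $q=n$. In case (A) we have $r=1$. In case (B) we have $r=n$; this is clear
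if $n=3$, and otherwise follows from \eqref{e:orbit} and \eqref{e:factors}. So $X$ has the mod $2$ Betti
numbers of $\R P^{n-1}$ or of $\bS^{n-1}$. For $C^{1+\alpha}$ actions with infinite image of lattices in
$\SL(n,\R)$, Brown, Rodriguez Hertz and Wang \cite{BRW} have shown that these are the only two manifolds
that occur in dimension $n-1$.
\end{remark}

\begin{remark}\label{r:para}
Paracompactness is not assumed in \cite{BV}, and it can be removed from Theorem \ref{t:main}. A
$\sigma$-compact open subset of a cohomology manifold has countable homology \cite[II.17]{Bredon}. So any
connected, invariant, $\sigma$-compact open set $U_i\subset X$ is contained in another one, $U_{i+1}$, in
which $g\alpha-\alpha$ vanishes for all $g\in\SAut(F_n)$ and all $\alpha\in H_*(U_i;\Z_2)$. The union $U$
of such a sequence is paracompact, it is non-compact unless $U=X$, and the group acts trivially on its
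homology. The theorem applies to $U$, which can be chosen to contain any given point.
\end{remark}

\section{Arbitrary actions and Betti numbers}\label{s:betti}

\subsection{Proof of Corollary \ref{c:gens}}
Baumeister, Kielak and Pierro \cite{BKP} proved that for $n\ge3$ every non-trivial finite quotient of
$\SAut(F_n)$ has order at least $|\SL(n,\Z_2)|$. So $\SAut(F_n)$ acts trivially on any $\Z_2$-vector space
of dimension less than $n$.

Let $I\subset H^*(X;\Z_2)$ be the ideal of elements of positive degree. By hypothesis, each homogeneous part
of $I/I^2$ has dimension less than $n$. So the action is trivial on $I/I^2$, and hence on every
$I^j/I^{j+1}$. As $I^{d+1}=0$, the image of $\SAut(F_n)$ in $\GL(H^*(X;\Z_2))$ is nilpotent. It is also
perfect, so it is trivial. Now apply Theorem \ref{t:main}. For the last assertion, note that the cohomology
of a $d$-dimensional product of spheres and projective spaces has at most $d$ generators.\qed

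\subsection{Proof of Theorem \ref{t:betti}}
The action is non-trivial, so $d\ge1$, and we may assume that $n\ge4$. Let $T\cong(\Z_3)^m$ be the subgroup
defined in section \ref{ss:three}. It acts diagonalizably on $H^*(X)$. Define the \emph{support} of a
homomorphism $\eta\colon T\to k^\times$ to be the set of $i$ with $\eta(R_i)\ne1$. Among the $\eta$ that occur
in $H^*(X)$, choose one whose support has the greatest size, say $\ell$. Let $Q$ be generated by the $R_i$
with $i$ in this support, and let $\chi=\eta|_Q$. Then $H^*(X)_\chi\ne0$. By the maximality of $\ell$, each of
the remaining $R_j$ acts trivially on $H^*(X)_\chi$.

We claim that $n-2\ell\le d+2$. Suppose instead that $n'=n-2\ell\ge d+3\ge4$. Let $G'\cong\SAut(F_{n'})$ be the
standard subgroup on the $n'$ basis elements that are fixed by $Q$. It commutes with $Q$, so it acts on
$H^*(X)_\chi$. It contains the remaining $R_j$, so this action is trivial by Lemma \ref{l:R}. On the other hand,
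$G'$ contains a Nielsen automorphism, so it acts non-trivially on $X$. By Lemma \ref{l:P} we obtain an action of
$P_{n'}\times Q$ on $X$ in which $P_{n'}$ acts trivially on $H^*(X)_\chi$, and acts on $X$ with kernel contained
in $\langle\Delta\rangle$. Define $q$, $C$ and $D$ as at the start of section \ref{ss:proof}, with $n'$ in place
of $n$. Proposition \ref{p:twisted} gives $d\ge q-1\ge n'-2$. This contradiction proves the claim.

Let $\eta$ occur in $H^j(X)$. A product of an even number of the transpositions $(2i-1\ \,2i)$ lies in
$\SAut(F_n)$, normalizes $T$, and inverts the corresponding $R_i$. Conjugating $\eta$ by these products, we obtain
$2^{\min(\ell,m-1)}$ distinct homomorphisms that all occur in $H^j(X)$. By the claim, $\ell\ge(n-d-2)/2$. Also
$m-1\ge(n-3)/2\ge(n-d-2)/2$. Therefore $b\ge2^{(n-d-2)/2}$.\qed

\begin{remark}
The actions on spheres show that the coefficient of $d$ in Theorem \ref{t:betti} cannot be lowered. The group
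$\SL(n,\Z_2)$ is generated by two elements, so it is the deck group of a connected cover of a closed surface of
genus $2$. This cover has first Betti number less than $2^{n^2+1}$. Hence $\log_2b$ cannot be replaced by a
function that grows more slowly than $\sqrt{\log b}$. We do not know the correct rate.
\end{remark}

\begin{remark}\label{r:zimmer}
Let $G=\SL(n,\Z)$ act on a closed connected manifold $M$ of dimension $d<n-1$. The kernel of the action on
$H_*(M;\Z_2)$ has finite index. Theorem \ref{t:main} proves the conjecture stated in the introduction when this
index is $1$. The general case contains a problem of a different nature.

Suppose that a torsion-free normal subgroup $\Lambda$ of finite index in $G$ acts on the disc $B^d$, $d\ge2$,
fixing the boundary pointwise. Choose a closed connected $d$-manifold on which $G/\Lambda$ acts freely, and replace
an orbit of small disjoint discs by $G\times_\Lambda B^d$. The result is an action of $G$ in which $\Lambda$ acts on
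one of the discs in the given way. The conjecture therefore implies that every such action of $\Lambda$ on a disc of
dimension less than $n-1$ has finite image. Every finite subgroup of $G$ acts freely in this construction, whatever
the action of $\Lambda$, so Smith theory has no fixed point sets to work with.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Studies in
Advanced Mathematics 32, Cambridge University Press, 1993.

\bibitem{BKP} B.~Baumeister, D.~Kielak and E.~Pierro, \emph{On the smallest non-abelian quotient of $\Aut(F_n)$},
Proc. London Math. Soc. 118 (2019), 1547--1591.

\bibitem{Borel} A.~Borel, \emph{Seminar on transformation groups}, Annals of Mathematics Studies 46, Princeton
University Press, 1960.

\bibitem{Bredon} G.~E.~Bredon, \emph{Sheaf theory}, second edition, Graduate Texts in Mathematics 170, Springer,
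1997.

\bibitem{BV} M.~R.~Bridson and K.~Vogtmann, \emph{Actions of automorphism groups of free groups on homology spheres
and acyclic manifolds}, Comment. Math. Helv. 86 (2011), 73--90.

\bibitem{BFH} A.~Brown, D.~Fisher and S.~Hurtado, \emph{Zimmer's conjecture for actions of $\SL(m,\Z)$}, Invent.
Math. 221 (2020), 1001--1060.

\bibitem{BRW} A.~Brown, F.~Rodriguez Hertz and Z.~Wang, \emph{Boundary actions by higher-rank lattices:
classification and embedding in low dimensions, local rigidity, smooth factors}, arXiv:2405.16202.

\bibitem{Carlson} J.~F.~Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra 85 (1983),
104--143.

\bibitem{Dade} E.~C.~Dade, \emph{Endo-permutation modules over $p$-groups, II}, Ann. of Math. 108 (1978), 317--346.

\bibitem{FS} B.~Farb and P.~Shalen, \emph{Real-analytic actions of lattices}, Invent. Math. 135 (1999), 273--296.

\bibitem{Gersten} S.~M.~Gersten, \emph{A presentation for the special automorphism group of a free group}, J. Pure
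Appl. Algebra 33 (1984), 269--279.

\bibitem{Hsiang} W.-Y.~Hsiang, \emph{Cohomology theory of topological transformation groups}, Springer, 1975.

\bibitem{MannSu} L.~N.~Mann and J.~C.~Su, \emph{Actions of elementary $p$-groups on manifolds}, Trans. Amer. Math.
Soc. 106 (1963), 115--126.

\bibitem{Oliver} R.~Oliver, \emph{Free compact group actions on products of spheres}, in: Algebraic topology, Aarhus
1978, Lecture Notes in Math. 763, Springer, 1979, 539--548.

\bibitem{Quillen} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring, I}, Ann. of Math. 94 (1971),
549--572.

\bibitem{Weinberger} S.~Weinberger, \emph{$\SL(n,\Z)$ cannot act on small tori}, in: Geometric topology (Athens, GA,
1993), Amer. Math. Soc., 1997, 406--408.

\bibitem{Witte} D.~Witte, \emph{Arithmetic groups of higher $\mathbb Q$-rank cannot act on $1$-manifolds}, Proc. Amer.
Math. Soc. 122 (1994), 333--340.

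\bibitem{YeProducts} S.~Ye, \emph{Matrix group actions on product of spheres and Zimmer's program}, arXiv:1601.02314.

\bibitem{YeFlat} S.~Ye, \emph{Symmetries of flat manifolds, Jordan property and the general Zimmer program},
arXiv:1704.03580.

\bibitem{YeEuler} S.~Ye, \emph{Euler characteristics and actions of automorphism groups of free groups}, Algebr. Geom.
Topol. 18 (2018), 1195--1204.

\bibitem{YeFour} S.~Ye, \emph{Topological symmetries of simply-connected four-manifolds and actions of automorphism
groups of free groups}, arXiv:1802.01757.

\bibitem{YeSurvey} S.~Ye, \emph{A survey of topological Zimmer's program}, arXiv:2002.01206.

\end{thebibliography}

\end{document}
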